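\documentclass[twocolumn,pre,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Resistively loaded Josephson arrays are Hamiltonian and generically chaotic on their M\"{o}bius group orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The action of the M\"{o}bius group confines a series array of $N$ identical, overdamped, resistively loaded Josephson junctions to three-dimensional invariant manifolds. On the strength of simulations showing neutrally stable chaos, Marvel, Mirollo and Strogatz asserted that this reduction is in general the last one. Here we prove their assertion. For every $N\geq4$, and all parameters above the critical current outside a proper analytic subset, \emph{every} group orbit of distinct phases contains a Smale horseshoe, and every analytic constant of motion is a function of the cross ratios. We also explain the neutral stability: after a change of time, the flow on each group orbit is generated by an explicit Hamiltonian, and above the critical current almost every trajectory is recurrent. No averaging or weak-coupling assumption is made.
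\end{abstract}

\maketitle

\textbf{Identical phase oscillators with global sinusoidal coupling have all but three of their degrees of freedom frozen by constants of motion. For the Josephson array in which this was first noticed, computers have shown since the early 1990s that the remaining three can behave like a chaotic Hamiltonian system. That is odd for an overdamped circuit, and both the chaos and its Hamiltonian appearance have lacked a proof. We show that the array is equivalent to a charged particle moving in a plane, and we locate a source of chaos next to its most orderly state. A nearly synchronized array sheds its junctions one at a time. Each falls a full cycle behind and rejoins the others, and the waiting times between these events can encode any sequence of coin tosses.}

\section{INTRODUCTION}

Finding constants of motion is one task, and proving that none remain to be found is another.

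The three-body problem is the classic example. Its ten elementary integrals were known in the eighteenth century, but the first proofs that certain further integrals cannot exist came only with Bruns and Poincar\'{e}. Later still, Sitnikov, Alekseev and Moser exhibited a concrete obstruction: motions made of long quiet excursions whose durations can be prescribed almost at will~\cite{moser}.

The theory of sinusoidally coupled oscillators has so far concentrated on the first task. Simulations of Josephson arrays~\cite{tsang} led Watanabe and Strogatz~\cite{ws93,ws94} to $N-3$ constants of motion. Marvel, Mirollo and Strogatz~\cite{mms} traced these to the M\"{o}bius group and identified them as cross ratios. The reduction has since been extended to spheres~\cite{lipton}, complex Riccati arrays~\cite{cestnik}, networks~\cite{thibeault} and general Lie systems~\cite{martens}. For the original array, however, the evidence that the reduction cannot be continued has to our knowledge remained numerical~\cite{golomb,ws94,mms}. The Poincar\'{e} sections resemble those of Hamiltonian mechanics, but Ref.~\cite{mms} notes that a Hamiltonian was available only for the averaged equations.

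In this paper we supply the Hamiltonian, and prove chaos and nonintegrability for every $N\geq4$ and almost all parameters above the critical current.

Section~\ref{background} sets up the model. Section~\ref{hamiltonian} derives the Hamiltonian and an invariant volume. Section~\ref{near} analyzes nearly synchronized motion and proves recurrence. The main result is stated and proved in Section~\ref{chaos}, with one estimate left to the Appendix. Section~\ref{connections} compares our results with earlier work and lists what remains open.

\section{BACKGROUND\label{background}}

\subsection{The resistively loaded array}

The dimensionless circuit equations are~\cite{tsang,mms}
\begin{equation}\label{jj}
\dot\phi_j=\Omega-a\cos\phi_j+\langle\cos\phi\rangle,\qquad a=b+1,
\end{equation}
for $j=1,\dots,N$, where brackets denote the average over the junctions. We take $N\geq3$. Physically $b>0$, and $\Omega/b$ is the ratio of the bias current to the critical current. The \emph{diagonal}, where all phases coincide, is the in-phase state.

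There is no chaos when $b>0$ and $0\leq\Omega\leq b$. In that case no phase can cross $0$ forward or $\pi$ backward, so the phases stay bounded as real variables. With $f_j=\Omega/b-\cos\phi_j$, the function $\sum_j(\Omega\phi_j/b-\sin\phi_j)$ has time derivative $N(a\langle f^2\rangle-\langle f\rangle^2)\geq Nb\langle f^2\rangle$. Hence every trajectory tends to one of finitely many equilibria.

Our interest is therefore in $0<b<\Omega$. It will help to work in the larger connected domain
\begin{equation}
\mathcal P=\{(b,\Omega): b>-1,\ \Omega>|b|\}.
\end{equation}

\subsection{M\"{o}bius group orbits}

Let $G$ be the group of conformal automorphisms of the unit disc, acting simultaneously on the points $e^{i\phi_j}$. Every trajectory of (\ref{jj}) stays in one orbit of $G$~\cite{mms}. Throughout, \emph{group orbit} means the orbit of a configuration of $N$ distinct phases. Such orbits are connected three-dimensional manifolds and fill an open set of full measure. Within a given cyclic ordering, they are the level sets of the cross ratios.

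Number the junctions in cyclic order and define
\begin{equation}
S_{jl}=\Bigl|\sin\frac{\phi_j-\phi_l}{2}\Bigr|,\qquad h=(S_{12}S_{23}\cdots S_{N1})^{1/N}.
\end{equation}
A M\"{o}bius map $M$ multiplies $S_{jl}$ by $|M'(e^{i\phi_j})M'(e^{i\phi_l})|^{1/2}$. Subtracting two of the equations (\ref{jj}) gives
\begin{equation}\label{Sdot}
\frac{d}{dt}\log S_{jl}=\frac a2(\sin\phi_j+\sin\phi_l),
\end{equation}
and so
\begin{equation}\label{hdot}
\frac{d}{dt}\log h=a\langle\sin\phi\rangle.
\end{equation}

\subsection{Horseshoes}

By a \emph{horseshoe} we mean a compact hyperbolic invariant set of a return map (not necessarily the first return), on which that map is conjugate to the full shift on two symbols. A horseshoe forces positive topological entropy. We use three standard facts~\cite{kh}. Strictly invariant cone fields, expanded forward and backward respectively, imply hyperbolicity. Local stable manifolds of a hyperbolic set vary continuously in the $C^1$ topology. Finally, a compact hyperbolic set persists, with conjugate dynamics, under $C^1$-small perturbations.

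\section{HAMILTONIAN STRUCTURE\label{hamiltonian}}

We first show that \emph{on each group orbit, the flow (\ref{jj}) is a time change of a Hamiltonian flow with two degrees of freedom, restricted to an energy level.}

\subsection{A Charged Particle in the Half-Plane}

Identify the disc with the upper half-plane. A group orbit is then parametrized by $w=x+iy$, with $y>0$, and an angle $\chi$:
\begin{equation}
e^{i\phi_j}=e^{i\chi}\frac{x_j-w}{x_j-\bar w},
\end{equation}
where the $x_j$ are fixed real numbers. Thus $\phi_j=\chi+2\vartheta_j$ with $\vartheta_j=\arg(w-x_j)$. The reduced flow is
\begin{equation}\label{reduced}
\dot w=-aye^{-i\chi},\qquad \dot\chi=\Omega-a\cos\chi+\langle\cos\phi\rangle.
\end{equation}
Indeed, the first equation gives $2\dot\vartheta_j=2a\sin\vartheta_j\sin(\chi+\vartheta_j)=a(\cos\chi-\cos\phi_j)$, and adding the second recovers (\ref{jj}).

Now put
\begin{equation}
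u=\Bigl\langle\log\frac{y}{|w-x_j|^2}\Bigr\rangle,\quad R=\frac{e^{u/a}}{y},\quad B=\frac{\Omega R}{ay},
\end{equation}
and let $\bm e=(-\cos\chi,\sin\chi)$ and $\bm n=(\sin\chi,\cos\chi)$. Since $yu_x=-\langle\sin2\vartheta\rangle$ and $yu_y=\langle\cos2\vartheta\rangle$, we have $\langle\cos\phi\rangle=y\,\bm n\cdot\nabla u$. Therefore
\begin{equation}
\dot\chi=\Omega+ay\,\bm n\cdot\nabla\log R.
\end{equation}
Introduce a new time by $d\tau=(ay/R)\,dt$. The velocity of $w$ becomes $R\bm e$, and its acceleration is
\begin{equation}
R(\bm e\cdot\nabla R)\,\bm e+R\frac{d\chi}{d\tau}\,\bm n=\nabla\bigl(\tfrac12R^2\bigr)+BR\,\bm n.
\end{equation}
This is Newton's law for a unit charge in the potential $-R^2/2$ and the perpendicular magnetic field $B$. The Hamiltonian is
\begin{equation}\label{Ham}
\mathcal H=\tfrac12p_x^2+\tfrac12\Bigl(p_y-\int_0^xB(\xi,y)\,d\xi\Bigr)^2-\tfrac12R^2.
\end{equation}
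The speed is $R$ and the direction of motion is arbitrary, so the group orbit is exactly the level $\mathcal H=0$.

\subsection{Invariant Volume\label{volume}}

The divergence of (\ref{jj}) is $(aN-1)\langle\sin\phi\rangle$. Comparison with (\ref{hdot}) shows that
\begin{equation}\label{nu}
d\nu=h^{-N+1/a}\,d\phi_1\cdots d\phi_N
\end{equation}
is invariant in the original time.

This measure is finite outside any neighborhood of the diagonal. There the gaps $g_j$ between neighboring phases, which sum to $2\pi$, are bounded away from $2\pi$. The density is then at most a constant times $\prod_jg_j^{-1+1/(aN)}$, which is integrable over the simplex of gaps.

\section{MOTION NEAR THE IN-PHASE STATE\label{near}}

In this section we fix $(b,\Omega)\in\mathcal P$ and a group orbit, and write
\begin{equation}
\delta=1-2/N.
\end{equation}

\subsection{Coordinates}

Lift the phases so that $\phi_1<\dots<\phi_N<\phi_1+2\pi$, and set
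\begin{equation}
s=\langle\phi\rangle,\quad \sigma=\frac{\phi_N+\phi_1}{2},\quad \rho=\frac{\phi_N-\phi_1}{2}.
\end{equation}
For $1<j<N$ let $\zeta_j=\log(S_{1j}/S_{jN})$, or equivalently
\begin{equation}\label{phases}
\phi_j=\sigma+2\arctan\Bigl(\tan\frac\rho2\,\tanh\frac{\zeta_j}2\Bigr).
\end{equation}
Each $\zeta_j$ differs from $\zeta=\zeta_2$ by a constant, the logarithm of a cross ratio. Thus $s$ (mod $2\pi$), $\rho\in(0,\pi)$ and $\zeta\in\mathbb R$ are global coordinates on the group orbit. By (\ref{jj}) and (\ref{Sdot}),
\begin{equation}\label{flow}
\begin{split}
\dot\rho&=a\sin\sigma\sin\rho,\qquad \dot\zeta=-a\cos\sigma\sin\rho,\\
\dot s&=\Omega-b\langle\cos\phi\rangle\geq\Omega-|b|>0.
\end{split}
\end{equation}
We call an increase of $s$ by $2\pi$ a \emph{turn}. Let $P$ be the map that advances the section $\Sigma_0=\{s\equiv0\}$ by one turn.

For some constant $C>0$,
\begin{equation}\label{hformula}
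h=C\sin\rho\prod_{1<j<N}(2\cosh\zeta_j+2\cos\rho)^{-1/N}.
\end{equation}
To see this, note that $h^N$ and $S_{1N}^2\prod_{1<j<N}(S_{1j}S_{jN}/S_{1N})$ have a $G$-invariant ratio, and use the identity $S_{1j}^2+S_{jN}^2+2S_{1j}S_{jN}\cos\rho=\sin^2\rho$.

By (\ref{phases}), the flow extends analytically to the invariant \emph{edges} $\zeta=\pm\infty$, with $e^{\mp\zeta}$ as local coordinate. By (\ref{hformula}), $h^{1/\delta}$ is $e^{\mp\zeta}$ times a positive analytic function. So $(s,\rho,h^{1/\delta})$ are also analytic coordinates near either edge.

\subsection{One Turn}

Define $v(s)=\Omega-b\cos s$ and
\begin{equation}
\begin{split}
E(s)&=\exp\int_0^s\frac{a\sin\xi}{v(\xi)}\,d\xi,\\
U(\zeta)&=\frac1C\prod_{1<j<N}\Bigl(2\cosh\frac{\zeta_j}2\Bigr)^{2/N},\\
k(\zeta)&=\frac{U'}{U}=\frac1N\sum_{1<j<N}\tanh\frac{\zeta_j}2.
\end{split}
\end{equation}
Then $E(2\pi)=1$, $k(\pm\infty)=\pm\delta$, and $hU=\rho+O(\rho^3)$. We claim that for small $\rho$ the map $P$ acts by
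\begin{subequations}\label{turn}
\begin{align}
\zeta&\mapsto\zeta+c\rho+O(\rho^2),\label{turna}\\
1/\rho&\mapsto1/\rho-c\,k(\zeta)+O(\rho),\label{turnb}\\
h&\mapsto h\,(1+O(\rho^2)),\label{turnc}
\end{align}
\end{subequations}
where
\begin{equation}\label{c}
c=-a\int_0^{2\pi}\frac{E\cos s}{v}\,ds=a\int_0^{2\pi}\frac{E\sin^2s}{v^2}\,ds>0.
\end{equation}
The two integrals agree by integration by parts, since $(E/v)'=E\sin s/v^2$.

To prove (\ref{turn}), observe that the deviations $\phi_j-s$ are $O(\rho)$ and have mean zero. Hence $\dot s=v+O(\rho^2)$ and $\langle\sin\phi\rangle=\sin s+O(\rho^2)$. Also $\sigma=s-k\rho+O(\rho^3)$ by (\ref{phases}). Equations (\ref{hdot}) and (\ref{flow}) now give
\begin{equation}
\begin{split}
\frac{d\zeta}{ds}&=-\frac{a\rho\cos s}{v}+O(\rho^2),\\
\frac{d}{ds}\frac E\rho&=\frac{akE\cos s}{v}+O(\rho),\\
\frac{d}{ds}\log h&=\frac{a\sin s}{v}+O(\rho^2).
\end{split}
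\end{equation}
During one turn $\rho(s)=\rho(0)E(s)+O(\rho^2)$ and $k$ changes by $O(\rho)$, so integration yields (\ref{turn}).

The functions $\tanh(\zeta_j/2)$ are bounded and holomorphic for $|\mathrm{Im}\,\zeta|\leq2$. The estimates therefore hold uniformly for small complex $\rho$ and $|\mathrm{Im}\,\zeta|\leq1$, edges included. They are also uniform for complex parameters near any point of $\mathcal P$.

\subsection{Recurrence}

We can now show that \emph{Lebesgue-almost every initial condition is recurrent.} In particular, no closed set attracts a positive volume of points from outside itself.

First, no trajectory with distinct phases tends to the diagonal. If one did, then with a suitable choice of first junction its iterates would satisfy $\rho_l\to0$. By (\ref{turnb}), $1/\rho_l=O(l)$, so $\sum\rho_l=\infty$. Then $\zeta_l\to+\infty$ by (\ref{turna}). Since $k(+\infty)>0$, Eq.~(\ref{turnb}) makes $\rho_l$ eventually increase, a contradiction.

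The rest is Hopf's classical argument. Take a set from a countable base of open sets, and let $A$ consist of its points that never return to it under the time-one map $\Psi$. The sets $\Psi^lA$ are disjoint. So for any compact $X$ that misses the diagonal,
\begin{equation}
\sum_{l\geq0}\nu(A\cap\Psi^{-l}X)=\sum_{l\geq0}\nu(\Psi^lA\cap X)\leq\nu(X)<\infty.
\end{equation}
Almost every point of $A$ thus visits $X$ only finitely often. Letting $X$ exhaust the complement of the diagonal, we find that almost every point of $A$ tends to the diagonal. Hence $A$ is a null set, which proves the claim.

\subsection{Phase Slips\label{slips}}

On the edge $\zeta=+\infty$, junction 1 sits at $\sigma-\rho$ and all the others at $\sigma+\rho$. There $s=\sigma+\delta\rho$ and
\begin{equation}\label{edge}
\begin{split}
\dot\rho&=a\sin\sigma\sin\rho,\\
\dot\sigma&=\Omega-b\cos\sigma\cos\rho-\delta\sin\sigma\sin\rho.
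\end{split}
\end{equation}
This system is the same for all group orbits. We claim that every solution with $0<\rho<\pi$ runs from $\rho=0$ at $t=-\infty$ to $\rho=\pi$ at $t=+\infty$.

If $\delta$ is replaced by $0$, then $d\rho/d\sigma$ is odd and $2\pi$-periodic in $\sigma$. Its solutions are even about $\sigma=0$ and $\sigma=\pi$, hence periodic. Let $V(\sigma,\rho)$ be the value at $\sigma=0$ of the solution through $(\sigma,\rho)$. Then $V_\rho>0$, and $V=\rho$ when $\rho=0$ or $\pi$. Along the true flow (\ref{edge}),
\begin{equation}
\dot V=\frac{a\delta\,V_\rho\sin^2\sigma\sin^2\rho}{\Omega-b\cos\sigma\cos\rho}\geq0.
\end{equation}
The lines $\sin\sigma=0$ are crossed transversally, so the claim follows from LaSalle's principle.

We call these solutions \emph{slips}. In a slip, junction 1 falls a full cycle behind and rejoins the others from the front. Afterwards the natural ordering is $(\phi_2,\dots,\phi_N,\phi_1+2\pi)$. In its coordinates the slip lies on the edge $\zeta=-\infty$, with $\rho$ replaced by $\pi-\rho$ and $s$ by $s+2\pi/N$.

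A trajectory that follows a slip closely changes its value of $\log h$ according to (\ref{hdot}). For the slip with $(s,\rho)=(0,r)$ at $t=0$, we therefore define
\begin{equation}\label{F}
\begin{split}
F_-(r)&=a\int_{-\infty}^0\langle\sin\phi\rangle\,dt,\\
F_+(r)&=a\int_0^\infty\langle\sin\phi\rangle\,dt,\qquad F=F_-+F_+.
\end{split}
\end{equation}
The lower limit is taken through times with $s\in2\pi\mathbb Z$, and the upper limit through times with $s+2\pi/N\in2\pi\mathbb Z$.

In the ordering appropriate to either end, (\ref{turnb}) shows that $1/\rho$ grows by $c\delta+O(\rho)$ with each turn toward that end. By the estimate behind (\ref{turnc}), the $l$th turn then contributes $O(l^{-2})$ to (\ref{F}). The real part of $1/\rho$ still grows linearly for nearby complex values of $r$, $b$ and $\Omega$, so the convergence is uniform there. Hence $F_\pm$ are real-analytic on $(0,\pi)\times\mathcal P$.

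Let $\mathcal E_N$ be the set of parameters in $\mathcal P$ for which $F$ vanishes for all $r$. The Appendix shows that, for $N\geq4$, the point $(0,\Omega)$ is not in $\mathcal E_N$ when $\Omega$ is small. So $\mathcal E_N$ is the common zero set of a family of analytic functions on the connected domain $\mathcal P$, not all identically zero. It is relatively closed, nowhere dense and of measure zero.

The symmetry $(\phi,t)\mapsto(-\phi,-t)$ maps slips to slips, exchanges the two families of times used in (\ref{F}), and reverses the sign of $F$. Off $\mathcal E_N$, the range of $F$ therefore contains an interval about zero.

\subsection{From One Slip to the Next\label{passage}}

Put $\phi_{j+N}=\phi_j+2\pi$. For $i\in\mathbb Z$, let $\Sigma_i$ be the section built like $\Sigma_0$ from the ordering $(\phi_{i+1},\dots,\phi_{i+N})$, so that $\Sigma_{i+N}=\Sigma_i$. Let
\begin{equation}
\Pi_{i,n}:\Sigma_{i-1}\to\Sigma_i
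\end{equation}
be the map that follows the flow while $s$ increases by $2\pi n-2\pi/N$. We count this as $n$ turns. Points near the edge $\zeta=+\infty$ of any section will be written as pairs $(\rho,h)$.

The following statement is the main technical step. \emph{Fix a compact interval $I\subset(0,\pi)$. There are constants $K_i=K_{i+N}>0$ such that, for large $n$ and all $r,r'\in I$,}
\begin{multline}\label{cross}
\Pi_{i,n}\Bigl(r,\ \frac{K_i}{n}e^{-F_+(r)+\varepsilon^+_{i,n}(r,r')}\Bigr)\\
=\Bigl(r',\ \frac{K_i}{n}e^{F_-(r')+\varepsilon^-_{i,n}(r,r')}\Bigr),
\end{multline}
\emph{where the functions $\varepsilon^\pm_{i,n}$ are analytic, $N$-periodic in $i$, and tend to zero in $C^1(I\times I)$ as $n\to\infty$.}

We prove it by following trajectories inward from both ends and matching them in the middle. In the coordinates of $\Sigma_i$, let
\begin{equation}
T(\zeta)=\frac1c\int_{-\infty}^\zeta\frac{d\xi}{U(\xi)},\qquad K=K_i=T(+\infty).
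\end{equation}
The integral converges because $U$ grows like $e^{\delta|\zeta|}$. With $z=e^\zeta$, both $1/U$ and $T$ equal $z^\delta$ times positive analytic functions of $z\in[0,\infty)$. So $T^{1/\delta}$ is analytic in $z$ with positive derivative, and is univalent near any compact subinterval. It follows that for small $\epsilon>0$, $\zeta$ is a holomorphic function of $T$ on the sector
\begin{equation}
\mathcal S=\{0<|T|<3K/4,\ |\arg T|<3\epsilon\},
\end{equation}
with $|\mathrm{Im}\,\zeta|<1$ and with $|UT|$ bounded away from $0$ and $\infty$.

Set $q=T/h$. Since $\rho+O(\rho^3)=UT/q$, the size of $\rho$ is comparable to $1/|q|$ when $\rho$ is small and $T\in\mathcal S$. By (\ref{turna}), one turn increases $T$ by $h(1+O(\rho))$. Together with (\ref{turnc}), this gives
\begin{equation}\label{fatou}
q\mapsto q+1+O(q^{-1}),\qquad h\mapsto h\,(1+O(q^{-2})).
\end{equation}

Now start on $\Sigma_{i-1}$ at $(r,\eta e^{-F_+(r)}/n)$, with $r$ in a complex neighborhood of $I$ and $\eta$ in a disc about $K$. Let a subscript $l$ denote values after $l$ turns. For fixed $l$, the trajectory converges to a slip as $n\to\infty$, so (\ref{hdot}) and (\ref{F}) give
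\begin{equation}\label{fixedl}
\lim_{n\to\infty}nh_l=\eta\,(1+O(1/l)).
\end{equation}
On the slip itself $q=1/(c\delta\sin\rho)$, which tends to $+\infty$ for real $r$. Given a large $Q$, we choose first $l_0$ large, then the complex neighborhoods small, and then $n$ large. In this way we arrange that at $l=l_0$, $\rho$ is small and
\begin{equation}
\mathrm{Re}\,q>Q,\quad|\arg q|<\epsilon,\quad|\log(nh/K)|<\epsilon.
\end{equation}

As long as $T\in\mathcal S$, each later increment of $q$ lies within $\epsilon/2$ of $1$. Hence $|\arg q|<\epsilon$ persists, $\mathrm{Re}\,q$ grows linearly, and the total change in $\log h$ is $O(1/Q)$, which is less than $\epsilon$. These bounds keep $T=qh$ in $\mathcal S$ for $l\leq n/2+1$. By induction, (\ref{fatou}) applies throughout that range.

Let $m=\lfloor n/2\rfloor$. Summing (\ref{fatou}) gives $q_m=m+O(\log m)$, and $h_m/h_l=1+O(1/l)$ for $l_0\leq l\leq m$. Combining these with (\ref{fixedl}), and letting first $n$ and then $l$ tend to infinity, we obtain
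\begin{equation}\label{forward}
nh_m\to\eta,\qquad T_m\to\eta/2,
\end{equation}
uniformly in complex $r$ and $\eta$.

The same argument applies to $P^{-1}$, with $K-T$ and $e^{-\zeta}$ in place of $T$ and $e^\zeta$. Starting on $\Sigma_i$ at $(r',\eta'e^{F_-(r')}/n)$ and going back $n-m$ turns, we find
\begin{equation}\label{backward}
nh\to\eta',\qquad K-T\to\eta'/2.
\end{equation}

For small $\rho$ and $T$ near $K/2$, the pair $(T,h)$ determines the point. So the two trajectories join precisely when
\begin{equation}
\eta-\eta'=o(1),\qquad\eta+\eta'-2K=o(1),
\end{equation}
where the right sides are the errors in (\ref{forward}) and (\ref{backward}). These errors are holomorphic in $(r,r',\eta,\eta')$, so by Cauchy's estimates their derivatives also tend to zero on a smaller neighborhood. The contraction principle gives a unique solution $(\eta,\eta')$ near $(K,K)$. It is holomorphic in $(r,r')$ and real for real arguments. It converges uniformly to $(K,K)$, and hence also in $C^1(I\times I)$. Taking $\varepsilon^+=\log(\eta/K)$ and $\varepsilon^-=\log(\eta'/K)$ proves (\ref{cross}).

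\section{CHAOS ON THE GROUP ORBITS\label{chaos}}

We now prove our main result.

\emph{Let $N\geq4$ and $0<b<\Omega$, with $(b,\Omega)$ outside the proper analytic subset $\mathcal E_N$. Then every group orbit of $N$ distinct phases contains a horseshoe of (\ref{jj}), and carries no nonconstant real-analytic constant of motion.}

Note that $\mathcal E_N$ does not depend on the group orbit.

\subsection{Symbolic Dynamics}

We look for a trajectory that follows the maps $\Pi_{i,n_i}$ in succession, for prescribed large integers $n_i$, $i\in\mathbb Z$. Let $r_i$ be its $\rho$-coordinate on $\Sigma_i$. By (\ref{cross}), the end of passage $i$ is the start of passage $i+1$ exactly when
\begin{multline}\label{glue}
F(r_i)=\log\frac{n_iK_{i+1}}{n_{i+1}K_i}\\
+\varepsilon^+_{i+1,n_{i+1}}(r_i,r_{i+1})-\varepsilon^-_{i,n_i}(r_{i-1},r_i).
\end{multline}
For long waiting times these equations nearly decouple. The timing of each slip simply sets the ratio of the waiting times before and after it.

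By Section~\ref{slips} and Sard's theorem, there is a $\gamma>0$ such that $F$ takes the values $\pm\gamma$ at points where $F'\neq0$. Surround these points by compact intervals $I_\pm$ on which $F'\neq0$. Since $P$ has no fixed point on the edge, we can make each interval so short that it is disjoint from its image under $P$ there. Choose $I$ with both intervals in its interior. For a large number $L$, put
\begin{equation}\label{ni}
n_i=\bigl\lfloor LK_ie^{(-1)^i\gamma/2}\bigr\rfloor+\omega_i,\qquad\omega_i\in\{0,1\}.
\end{equation}
The logarithm in (\ref{glue}) then tends uniformly to $(-1)^i\gamma$ as $L\to\infty$.

Require $r_i\in I_+$ for even $i$ and $r_i\in I_-$ for odd $i$, and apply the corresponding inverse of $F$ to (\ref{glue}). For large $L$, the result is a fixed-point equation for a map of the product of these intervals into itself, with Lipschitz constant at most $1/2$ in the supremum norm. So each sequence $\omega$ determines a unique solution, and with it a point of $\Sigma_0$.

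This point depends continuously on $\omega$. Indeed, (\ref{glue}) couples only nearest neighbors, so sequences that agree for $|i|\leq l$ give values of $(r_0,r_1)$ that differ by $O(2^{-l})$.

Distinct sequences give distinct points. Otherwise, follow the common trajectory forward or backward to the first passage where the sequences differ. The two far ends of that passage are exactly one turn apart. Both are close to the edge, with $\rho$ in the same interval $I_\pm$. For large $L$ this contradicts the choice of $I_\pm$.

Finally, restrict $\omega$ to concatenations of the two blocks $100\cdots0$ and $010\cdots0$, each of length $2N$, with a block starting at $i=1$. The first term of (\ref{ni}) has period $2N$, so either block advances $s$ by the same amount $2\pi\ell$, where $\ell=n_1+\dots+n_{2N}-2$. The resulting points form a compact set $\Lambda\subset\Sigma_0$, on which $P^\ell$ is conjugate to the full shift on the two blocks.

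\subsection{Hyperbolicity}

The starting point in (\ref{cross}) is a smooth function of $(r,r')$. Conversely, $r$ and $r'$ are smooth functions of that point, being the $\rho$-coordinates of the point and its image. Hence $(r_i,r_{i+1})$ are local coordinates on $\Sigma_i$, and (\ref{glue}) also holds for nearby trajectories.

A tangent vector carried along a trajectory in $\Lambda$ is thus described by the variations $\xi_i$ of the $r_i$. Differentiating (\ref{glue}) gives, for large $L$,
\begin{equation}
|\xi_i|\leq\tfrac14\bigl(|\xi_{i-1}|+|\xi_{i+1}|\bigr).
\end{equation}
Therefore $|\xi_i|\geq|\xi_{i-1}|$ implies $|\xi_{i+1}|\geq3|\xi_i|$, and $|\xi_i|\geq|\xi_{i+1}|$ implies $|\xi_{i-1}|\geq3|\xi_i|$. These are strictly invariant cone fields, expanded by a factor of at least $3$ in the maximum norm. So $\Lambda$ is a horseshoe.

\subsection{No Further Constants of Motion}

We finish with the argument of Moser~\cite{moser}. Let $\Phi$ be a real-analytic constant of motion on the group orbit. Since $\Lambda$ contains a dense orbit of $P^\ell$, $\Phi$ has a single value on $\Lambda$. By continuity it has the same value on all the stable manifolds of points of $\Lambda$.

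The local stable manifold of a fixed point in $\Lambda$ is a $C^1$ limit of infinitely many other, disjoint local stable manifolds. Any short segment crossing it transversally therefore contains an accumulating sequence of points where $\Phi$ takes this value. By analyticity $\Phi$ is constant on each such segment, and so on an open subset of $\Sigma_0$. Invariance and connectedness then make it constant on the whole group orbit. This completes the proof of the main result.

In particular, \emph{every real-analytic constant of motion on the region of distinct phases with a given cyclic order is a function of the $N-3$ cross ratios.}

\subsection{The Continuum Limit}

Any probability measure $\mu$ on the circle defines a reduced flow on $G$, in which $\langle\cos\phi\rangle$ is replaced by $\int\mathrm{Re}\,M\,d\mu$ for $M\in G$~\cite{mms}. Suppose $(b,\Omega)$ lies outside the null set $\bigcup_{N\geq4}\mathcal E_N$. Then \emph{the measures whose reduced flow has a horseshoe form an open dense set in the weak topology.}

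The set is open because weak convergence of $\mu$ implies $C^1$ convergence of the vector field on compact subsets of $G$, and horseshoes persist. It is dense because it contains every measure made of $N\geq4$ distinct atoms of equal mass. Smoothing those atoms with narrow Poisson kernels shows that it also contains a dense set of positive analytic densities.

\section{CONNECTIONS TO PREVIOUS RESULTS\label{connections}}

\subsection{Averaged and Reversible Systems}

The product $h^N$ is the extra constant of motion that makes the averaged array integrable~\cite{ws93,ws94}. In the true array it survives as an adiabatic invariant near the diagonal, by (\ref{turnc}), but each slip multiplies $h$ by approximately $e^F$. These jumps are what destroy integrability.

Taga and Nakao~\cite{taga} computed the action of the Liouville operator on $h^{-N}$ for general sinusoidal coupling. They found it to be a stationary density for commonly driven oscillators and for the integrable Kuramoto--Sakaguchi model. In (\ref{nu}), the feedback through the load is absorbed by shifting the exponent by $1/a$.

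The use of hyperbolic geometry and of the potential $u$ comes from Chen, Engelbrecht and Mirollo~\cite{chen}. Their gradient and Hamiltonian flows are two-dimensional and require symmetry under a common phase shift, which (\ref{jj}) lacks. Our time change is analogous to the one that makes isokinetic thermostats Hamiltonian~\cite{dettmann}.

The conservative appearance of (\ref{jj}) has usually been attributed to reversibility~\cite{tsang}, a theme recently revisited numerically for theta neurons~\cite{pikovsky}. Reversibility alone does not exclude small attractors, which do occur in other rotator models~\cite{gonchenko}. For (\ref{jj}) above the critical current, the recurrence result excludes them.

Several of our tools are classical. The function $V$ is an instance of the method of rotated vector fields~\cite{duff}, and $q$ is an approximate Fatou coordinate. The function $F$ is a form of the Mather invariant~\cite{navas} of the interval map induced on the edge. The boundary-value form (\ref{cross}) follows Shilnikov~\cite{shilnikov}, and our solution of (\ref{glue}) follows the anti-integrable method of Aubry and Abramovici~\cite{aubry}.

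\subsection{Open Questions}

We have not shown that $\mathcal E_N$ is empty. For $N=3$ everything except the Appendix applies, so chaos there would follow from $F\not\equiv0$. Our horseshoes have zero volume, and we do not prove that chaos fills regions of positive volume, as the simulations suggest. Nor does the continuum result single out the particular densities simulated in Ref.~\cite{mms}.

\section{APPENDIX}

We show that $F\not\equiv0$ when $N\geq4$, $b=0$ and $\lambda=1/\Omega$ is large. In this case $s=\Omega t$, and slips obey
\begin{equation}\label{b0}
\rho'=\lambda\sin\sigma\sin\rho,\qquad\sigma=s-\delta\rho,
\end{equation}
where primes now denote $d/ds$. The assumption on $N$ enters as $1/3<\delta<1$. We will find two slips whose separation is fixed by symmetry if $F\equiv0$, and then show that they are exponentially closer than that.

\emph{Consequence of $F\equiv0$.} Let $Y=\cot\rho$. Differentiating $Y'=-\lambda\sin\sigma/\sin\rho$ with respect to $Y$ shows that a variation $\Delta$ of $Y$ satisfies
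\begin{equation}\label{var}
\begin{split}
\Delta'&=-\lambda\langle\sin\phi\rangle\Delta,\\
\langle\sin\phi\rangle&=\sin\sigma\cos\rho+\delta\cos\sigma\sin\rho.
\end{split}
\end{equation}
For $j=0,1,2$, let $\Gamma_j$ be the solution with $\rho=\pi/2$ at $s_j=(1+\delta)\pi/2+j\pi$, and let $Y_j=\cot\Gamma_j$. For $j=0,1$ define
\begin{equation}
\begin{split}
D_j^-&=\lim_{l\to\infty}(Y_{j+1}-Y_j)(-2\pi l),\\
D_j^+&=\lim_{l\to\infty}(Y_{j+1}-Y_j)(2\pi l-2\pi/N).
\end{split}
\end{equation}
By (\ref{F}) and (\ref{var}), $D_j^\pm$ is the integral of $e^{\mp F_\pm}dY$ from $Y_j(0)$ to $Y_{j+1}(0)$. So $F\equiv0$ implies $D_0^+=D_0^-$.

Equation (\ref{b0}) is invariant under $(s,\rho)\mapsto(2s_1-s,\pi-\rho)$. This symmetry fixes $\Gamma_1$ and exchanges $\Gamma_0$ with $\Gamma_2$. Since $2s_1=4\pi-2\pi/N$, it gives $D_0^+=D_1^-$. Also, $\Gamma_2$ is $\Gamma_0$ delayed by one turn, so $D_0^-+D_1^-=c\delta$ by (\ref{turnb}). Finally, $c=\lambda^2\int_0^{2\pi}e^{\lambda(1-\cos s)}\sin^2s\,ds$ by (\ref{c}). Thus $F\equiv0$ would force
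\begin{equation}\label{half}
D_1^-=\tfrac12c\delta=e^{\lambda(2+o(1))}\qquad(\lambda\to\infty).
\end{equation}

\emph{Limiting shape of $\Gamma_1$ and $\Gamma_2$.} The function $Z=\lambda^{-1}\log\tan(\rho/2)$ obeys $Z'=\sin\sigma$, and on $\Gamma_j$ it vanishes at $s_j$. It therefore has locally uniform subsequential limits as $\lambda\to\infty$. Any such limit satisfies
\begin{equation}\label{limit}
Z'=\begin{cases}\sin(s-\delta\pi)&\text{where }Z>0,\\ \sin s&\text{where }Z<0.\end{cases}
\end{equation}
Near $s_1$, $\sin\sigma$ is negative and bounded away from zero for all $\rho$. So the limit for $\Gamma_1$ is positive just before $s_1$, and by (\ref{limit}) its previous zero is at $(1+3\delta)\pi/2$. Likewise the limit for $\Gamma_2$ is negative just before $s_2$, and its previous zero is at $(3-\delta)\pi/2$.

Because $1/3<\delta<1$, both zeros lie in $(\pi,\pi+\delta\pi)$. On this interval (\ref{limit}) makes $|Z|$ nondecreasing. Each limit therefore vanishes identically from $\pi$ up to the zero just found.

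Fix $s_*>\pi$ smaller than both zeros. We claim that $\sigma\to\pi$ uniformly on $[\pi,s_*]$. For $\pi\leq s\leq\pi+\delta\pi$ we have $|\sigma-\pi|\leq\delta\pi<\pi$, with $\sigma'\geq1$ when $\sigma\geq\pi$ and $\sigma'\leq1$ when $\sigma\leq\pi$. So if $|\sigma-\pi|\geq2\epsilon$ at some point of $[\pi,s_*]$, with $\epsilon$ small, then $\sin\sigma$ stays away from zero on the following interval of length $\epsilon$. This is incompatible with $Z\to0$, and the claim follows.

Solutions cannot cross, so
\begin{equation}\label{slow}
\rho(s)\to(s-\pi)/\delta\quad\text{on }[\pi,s_*],
\end{equation}
uniformly over all solutions between $\Gamma_1$ and $\Gamma_2$. The remaining estimates are uniform over this family.

\emph{The distant past.} Put $J=e^{\lambda(1+\cos\sigma)}\tan(\rho/2)$. Since $J\geq\frac12\sin\rho$,
\begin{equation}\label{J}
J'=\delta\lambda^2J\sin^2\sigma\sin\rho\geq\tfrac12\delta\,(\rho')^2.
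\end{equation}
Fix a small $\epsilon>0$. By (\ref{slow}) and the mean value theorem, $\rho'$ is bounded, as $\lambda\to\infty$, at some point of $[\pi+\epsilon,\pi+2\epsilon]$. At that point $\sigma-\pi=O(1/\lambda)$ by (\ref{b0}), so $J\leq\tan(\epsilon/\delta)+o(1)$. As $J$ is nondecreasing and $\epsilon$ is arbitrary, $J(\pi)\to0$.

It follows that $\rho\leq2J\to0$ uniformly on $(-\infty,\pi]$, and by (\ref{J}) that $\int_{-\infty}^\pi(\rho')^2ds\to0$. For large $\lambda$, Eq.~(\ref{b0}) gives $\rho\leq|\rho'|$ wherever $s\leq\pi$ and $|\sin s|\geq1/2$. On each period, the minimum of $\rho^2$ is therefore at most a constant times $\int(\rho')^2ds$. The same holds for the squared oscillation of $\rho$, by the Cauchy--Schwarz inequality. Summing over periods,
\begin{equation}\label{tail}
\int_{-\infty}^\pi\rho^2\,ds\to0.
\end{equation}

\emph{Conclusion.} Taylor's theorem gives $|\langle\sin\phi\rangle-\sin s|\leq\rho^2/2$, and $\int_{-2\pi l}^\pi\sin s\,ds=2$. On $[\pi,s_*]$, Eqs.~(\ref{var}) and (\ref{slow}) give $\langle\sin\phi\rangle\to-\delta\sin[(s-\pi)/\delta]$. With (\ref{tail}), we get
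\begin{equation}
\int_{-2\pi l}^{s_*}\langle\sin\phi\rangle\,ds=2-\beta+o(1)
\end{equation}
uniformly in $l\geq0$, where
\begin{equation}
\beta=\delta^2\Bigl(1-\cos\frac{s_*-\pi}{\delta}\Bigr)>0.
\end{equation}
By (\ref{slow}), $Y_2(s_*)-Y_1(s_*)$ is bounded. Integrating (\ref{var}) backward from $s_*$ therefore yields
\begin{equation}
|D_1^-|\leq e^{\lambda(2-\beta+o(1))}.
\end{equation}
This contradicts (\ref{half}) for all large $\lambda$, and the proof is complete.

\end{document}
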